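\documentclass[10pt]{article}
\usepackage{hyperref,amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathbf{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\Av}{\mathrm{Av}\,}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}

\begin{document}

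\title{Exact Asymptotics for the Escape of the Mixer Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the mixer chain on a group $G$, a random walker rearranges labeled tiles lying on the elements of $G$. Yadin proved that for $G=\Z$ the distance $D_t$ of the chain from its initial state has expectation of order $t^{3/4}$.

We show that on every infinite finitely generated group, $D_t$ is almost surely asymptotic to a constant times the sum of the square roots of the walker's local times. This holds for any finitely supported symmetric generating step distribution and any word metric. For Yadin's chain on $\Z$ we identify the limit law of $t^{-3/4}D_t$ and obtain $\E[D_t]\sim \frac{(2+\sqrt2)\Gamma(1/4)}{6\pi}\,t^{3/4}$. On $\Z^2$ we prove the order $t/\sqrt{\log t}$ predicted by Yadin, in the form of a strong law of large numbers.
\end{abstract}

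\section{Introduction}

Put a labeled tile on every vertex of a Cayley graph of a group $G$, and let a walker, the \emph{mixer}, wander among the tiles. In each step it picks a neighboring vertex at random, and tosses a fair coin to decide whether to go there or to exchange the tile lying there with the one beneath it. This is the \emph{mixer chain} of Yadin \cite{Yadin}. It is a random walk on a larger group, now often called the lampshuffler group of $G$. Let $D_t$ be its distance from the initial state after $t$ steps.

The main theorem of \cite{Yadin} is that $ct^{3/4}\le\E[D_t]\le Ct^{3/4}$ when $G=\Z$. Yadin also remarked that the exponent is $1$ on transient groups, and predicted the order $t/\sqrt{\log t}$ on $\Z^2$. Linear escape in the transient case follows from the work of Silva \cite{Silva} on Poisson boundaries. We are not aware of a sharpening of the bounds on $\Z$, or of a proof of the prediction on $\Z^2$.

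Many orders of growth of the expected distance are now known to occur on groups, by Amir and Vir\'ag \cite{AV} and Brieussel and Zheng \cite{BZ}. Limit theorems for the distance at sublinear speed are much rarer. The closest to ours are those of Erschler and Zheng \cite{EZ}, who proved laws of large numbers for wreath products over $\Z^2$, and computed limit laws for wreath products over $\Z$.

Let $\ell_t(z)$ be the time spent by the mixer at $z$. Our main result, Theorem \ref{thm:main}, is that on every infinite finitely generated group
$$ \frac{D_t}{\sum_z\sqrt{\ell_t(z)}}\longrightarrow\kappa\in(0,\infty)\qquad\text{almost surely.} $$
The step distribution may be any finitely supported symmetric generating measure, and the distance any word metric. It follows that $\E[D_t]$ is always asymptotic to a constant multiple of $t^{3/4}$, $t/\sqrt{\log t}$ or $t$, with a limit law in the first case and a strong law in the other two. For the chain on $\Z$ studied in \cite{Yadin}, Theorem \ref{thm:Z} gives
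$$ \kappa=\frac{1+\sqrt2}{2\sqrt\pi},\qquad \lim_{t\to\infty}\frac{\E[D_t]}{t^{3/4}}=\frac{(2+\sqrt2)\,\Gamma(1/4)}{6\pi}=0.6567\ldots $$
On $\Z^2$ we obtain $\kappa$ from a deterministic optimization problem, which we have not solved in closed form.

Tracking one tile at a time determines $D_t$ only up to constants, because one swap may help two tiles, and the mixer's travel costs as much as its swaps. We therefore show that the displacements of nearby tiles have a nearly Gaussian empirical distribution. After a cheap relabeling, the permutation then resembles a patchwork of powers of one periodic permutation. We determine the distance of such a patchwork by composing random translates of it.

The rest of this section contains the definitions and the deterministic estimates.

\subsection{Notation}

Let $G$ be an infinite group with identity $e$, a finite symmetric generating set $U$ and word metric $d$. Let $\Sigma$ be the group of finitely supported permutations of $G$, and write $\langle g,h\rangle$ for a transposition. Identifying $g\in G$ with left multiplication by $g$, the product in $G\ltimes\Sigma$ is
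$$ (g,\sigma)(h,\tau)=(gh,\,g\tau g^{-1}\sigma). $$
In the state $(g,\sigma)$ the mixer stands at $g$ and tile $z$ lies at $\sigma z$.

By a theorem of Varopoulos (see \cite{Woess}), a finitely supported symmetric irreducible random walk on $G$ is recurrent if and only if $G$ has a subgroup $\Lambda\cong\Z^r$ of finite index, with $r\in\{1,2\}$. We then call $G$ \emph{recurrent}, identify $\Lambda$ with $\Z^r$, and let $p$ be its index. Fix representatives of the cosets $\Lambda g$, including $e$. Each $g$ can be written uniquely as $[g]f$, with $[g]\in\Z^r$ and $f$ a representative, and
$$ c\,|[g]-[h]|\le d(g,h)\le C(1+|[g]-[h]|). $$
The \emph{displacement} of tile $z$ is $\xi_\sigma(z)=[\sigma z]-[z]$.

The centered Gaussian law on $\R^r$ with covariance $\Xi$ is denoted $\Gg(\Xi)$. We write $\Ww$ for the $L^1$ Wasserstein distance.

\subsection{Mixer Chains}

\begin{dfn}
Let $\mu$ be a finitely supported symmetric probability measure whose support generates $G\ltimes\Sigma$. The \emph{mixer chain} is the right random walk $\omega_t=(S_t,\sigma_t)$ with steps of law $\mu$, started at $(e,\id)$. For a left-invariant word metric $D$ given by any finite generating set of $G\ltimes\Sigma$, put $D_t=D(\omega_0,\omega_t)$.

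The chain is \emph{standard} if $\mu$ is uniform on $\Upsilon=\{(u,\id),(e,\langle e,u\rangle):u\in U\}$ and $D$ is the word metric of $\Upsilon$. The standard chain on $\Z$ has $U=\{1,-1\}$.
\end{dfn}

Once $\mu$ and $D$ are fixed, $U$ is only auxiliary. We enlarge it so that $\{u\}\cup\supp(\rho)\subset U\cup\{e\}$ for every $(u,\rho)\in\supp(\mu)$. For recurrent $G$ we also require that distinct $g,h$ with $|[g]-[h]|\le1$ be adjacent. Positive constants $c,C$ depend only on the data fixed so far. Further dependence is shown by a subscript.

\subsection{Distance Bounds}

Until the end of Section 1, $G$ is recurrent. Put $|\sigma|_x=D((x,\id),(x,\sigma))$. By left invariance, $|\sigma|_x=D((x,\tau),(x,\sigma\tau))$ for all $\tau\in\Sigma$, and $|g\sigma g^{-1}|_{gx}=|\sigma|_x$. In particular $|\cdot|_x$ is subadditive.

\begin{prop}\label{prop:basic}
Let $\Omega\subset G$ be finite and connected, and let $x,y\in\Omega$.
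\begin{itemize}
\item[(a)] $|\sigma|_x\ge c\sum_z|\xi_\sigma(z)|$ for all $\sigma\in\Sigma$.
\item[(b)] If $\sigma$ and $\tau$ are supported in $\Omega$, then
$$ \big|D((x,\id),(y,\sigma))-|\tau|_x\big|\le C|\Omega|+C\sum_z|[\sigma z]-[\tau z]|. $$
\item[(c)] Given finitely many $\tau_i\in\Sigma$ and $x_i\in\Omega$, the product of the $\tau_i$ in a suitable order satisfies $|\prod_i\tau_i|_x\le C|\Omega|+\sum_i|\tau_i|_{x_i}$.
\end{itemize}
\end{prop}

\begin{proof}
For the standard metric, it is shown in \cite[Section 1.3]{Yadin} that
$$ \tfrac12\sum_z d(z,\sigma z)\le|\sigma|_x\le 2\,\mathrm{Cov}(x,\sigma)+5\sum_z d(z,\sigma z), $$
where $\mathrm{Cov}(x,\sigma)$ is the least length of a path from $x$ visiting all of $\supp(\sigma)$. All word metrics are comparable, so (a) follows. A spanning tree gives a closed tour of $\Omega$ of length at most $2|\Omega|$. Applying the upper bound to $\sigma\tau^{-1}$ now gives (b). For (c), follow the tour and perform $\tau_i$ at the first visit to $x_i$.
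\end{proof}

On $\Z$ the distance can be computed much more precisely. The next proposition is used only to evaluate $\kappa$. Its counting of moves is adapted from Karp's solution of the elevator problem, see \cite[Section 5.4.8]{Knuth}. Let $\inv(\sigma)$ be the number of inversions of $\sigma$, and let $X(\sigma)=\sum_z|\sigma z-z|$.

\begin{prop}\label{prop:Z}
For the standard metric on $\Z\ltimes\Sigma$, and any interval $I$ containing $x$, $y$ and $\supp(\sigma)$,
$$ \big|D((x,\id),(y,\sigma))-\inv(\sigma)-\tfrac12X(\sigma)\big|\le4|I|. $$
\end{prop}

\begin{proof}
A path from $(x,\id)$ to $(y,\sigma)$ contains at least $\inv(\sigma)$ swaps. Suppose that $z\le j-1$ and $\sigma z\ge j+2$. When tile $z$ last passes from $j-1$ to $j$, the mixer is at a site $\le j$. When the tile next reaches $j+2$, the mixer is at a site $\ge j+1$. In between, the mixer moves from $j$ to $j+1$ while the tile is in $\{j,j+1\}$. One move serves at most two pairs $(z,j)$ in this way. The same applies to leftward motion. So the number of moves is at least $\frac12\sum_{z\in I}(|\sigma z-z|-2)$, which proves the lower bound.

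For the upper bound we sort the tiles, starting from $(y,\sigma)$. Let $c_j$ be the current number of tiles with labels $>j$ at sites $\le j$. Initially $\sum_jc_j=X(\sigma)/2$. To \emph{compare} two adjacent sites means to swap their tiles if they are out of order. We use no other swaps, so we use exactly $\inv(\sigma)$ of them.

First go to the left end of $I$. Suppose that the mixer is at $i$ and all tiles to its left are home. Let $i'\ge i$ be minimal with $c_{i'}=0$. If $i'=i$, step right. Otherwise walk to $i'$ and back. On the way out, at each site $j$ compare $\{j,j+1\}$ and then $\{j-1,j\}$, omitting pairs not contained in $[i,i']$. On the way back do the mirror image. The effect is that of two rightward passes of bubble sort on $[i,i']$, followed by two leftward passes.

This round trip replaces $c_j$ by $\max(c_j-2,0)$ for each $i\le j<i'$. Indeed, write $1$ for labels $>j$ and $0$ for the others. A rightward pass deletes the first $1$ of the resulting word and appends it at the end. A leftward pass brings the last $0$ to the front. Split the word as $AB$ after site $j$, so that $A$ has $c_j$ ones and $B$ has $c_j$ zeros. If $c_j\ge2$, the outcome is $00A'B'11$, where $A'$ is $A$ less two ones and $B'$ is $B$ less two zeros. If $c_j=1$, the outcome is sorted.

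Thus the round trips use $2\sum_j\lceil c_j/2\rceil\le X(\sigma)/2+|I|$ moves in total. The other moves, including the final walk to $x$, number at most $3|I|$.
\end{proof}

\subsection{Conveyors}

Fix an even integer $n$, and let $\Lambda_n=n\Z^r\subset\Lambda$, a subgroup of index $m=pn^r$ in $G$. For $\gamma\in\Lambda_n$ and a multiple $L$ of $n$, the \emph{box} with corner $\gamma$ and side $L$ is $\{g:[g]\in\gamma+\{0,\dots,L-1\}^r\}$. Boxes are connected.

\begin{dfn}
Let $v:G\to\Lambda_n$ be invariant under left multiplication by $\Lambda_n$. Let $J$ be an involution of $G$ that commutes with $\Lambda_n$, preserves every box of side $n$, and satisfies $v(Jz)=-v(z)$. The permutation $\pi z=v(z)z$, together with these data, is called a \emph{conveyor}. Its \emph{velocity} $V$ is the value of $v$ at a uniform point of a box.
\end{dfn}

For a box $Q$ and $z\in Q$, let $\pi_Qz=\pi z$ if $\pi z\in Q$, and $\pi_Qz=Jz$ otherwise. Points outside $Q$ are fixed. Thus tiles make a U-turn at the boundary. Since $\pi^{-1}J=J\pi$, in the second case $Jz\notin\pi(Q)$, so $\pi_Q$ is a permutation. It moves each point by at most $C_\pi$. If $Q$ has side $L$, then
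\begin{equation}\label{eq:bulk}
\pi_Q^k=\pi^k\quad\text{on all but at most } C_\pi k|Q|/L\text{ points of }Q.
\end{equation}
Taking $Q$ with corner $e$ and side $L$, define
$$ \kappa(\pi)=\limsup_{k,L\to\infty}\frac{|\pi_Q^k|_e}{k|Q|}. $$
By Proposition \ref{prop:basic} and \eqref{eq:bulk},
\begin{equation}\label{eq:kappapos}
c\,\E|V|\le\kappa(\pi)<\infty.
\end{equation}

Given a large real number $s$, put $l=n\lceil\sqrt s/n\rceil$ and $L=l\lceil s\rceil$, so that $l\sim s^{1/2}$ and $L\sim s^{3/2}$. \emph{Cells} are the boxes of side $l$ with corner in $l\Z^r$. \emph{Patches} are the boxes of side $L$ with corner in $L\Z^r$. A \emph{profile} is a finitely supported integer-valued function $k$ on $G$ that takes a constant value $k_Q$ on each patch $Q$, with
$$ k_Q=0\qquad\text{or}\qquad s^{19/20}\le k_Q\le s^{21/20}. $$
For $\sigma\in\Sigma$, a profile $k$, and $\alpha\in\Sigma$ preserving every cell, put
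$$ \Err(\sigma,k,\alpha)=\sum_z|\xi_\sigma(z)-k(z)v(\alpha z)|. $$

\begin{prop}\label{prop:patch}
Let $\Nn$ be a finite connected union of patches containing $x$, $y$ and the supports of $\sigma$, $k$ and $\alpha$. Then
$$ \big|D((x,\id),(y,\sigma))-\kappa(\pi)\|k\|_1\big|\le C\,\Err(\sigma,k,\alpha)+Cl|\Nn|+o(1)\|k\|_1, $$
where $o(1)$ depends only on $\pi$ and $s$, and tends to $0$ as $s\to\infty$.
\end{prop}

\begin{proof}
Let $\tau=\prod_Q\pi_Q^{k_Q}$, the product being over patches. We have
$$ [\sigma z]-[\tau\alpha z]=\big(\xi_\sigma(z)-k(z)v(\alpha z)\big)+\big(k(\alpha z)v(\alpha z)-\xi_\tau(\alpha z)\big)+\big([z]-[\alpha z]\big). $$
By \eqref{eq:bulk}, the norms of the middle terms sum to at most $C_\pi\sum_Qk_Q^2|Q|/L=o(1)\|k\|_1$. Those of the last terms sum to at most $Cl|\Nn|$, and also $|\alpha|_x\le Cl|\Nn|$. By Proposition \ref{prop:basic}(b), it remains to prove that
$$ (\kappa(\pi)-o(1))\|k\|_1\le|\tau|_x\le(\kappa(\pi)+o(1))\|k\|_1+C|\Nn|. $$
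The upper bound follows from Proposition \ref{prop:basic}(c) and the definition of $\kappa(\pi)$.

For the lower bound assume $k\neq0$. We use translates of $\tau$ to run the conveyor in an arbitrarily large box. Put $T=\lceil s^{6/5}\rceil$ and $\delta=s^{-1/20}$. Let $(K_\gamma)_{\gamma\in\Lambda_n}$ be independent Poisson variables of mean $mT/\|k\|_1$, and put
$$ N(z)=\sum_\gamma K_\gamma\,k(\gamma^{-1}z),\qquad \mathcal B(z)=\{z':|[z']-[z]|\le2T\max|v|\}. $$
Call $z$ \emph{good} if the following hold:
\begin{itemize}
\item[(1)] $|N(z)-T|\le\delta T$;
\item[(2)] whenever $K_\gamma>0$ and $k_Q>0$, the set $\mathcal B(z)$ is contained in $\gamma Q$ or disjoint from it.
\end{itemize}
Since $\sum_\gamma k(\gamma^{-1}z)=\|k\|_1/m$, the variable $N(z)$ has mean $T$ and variance at most $s^{21/20}T$. So (1) fails with probability at most $\delta$. For each $Q$, at most $C_\pi T|Q|/L$ translates $\gamma Q$ split $\mathcal B(z)$. Also $\sum_{k_Q>0}|Q|\le s^{-19/20}\|k\|_1$. So (2) fails with probability at most $C_\pi T^2s^{-19/20}/L\le C_\pi\delta$.

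Let $\Omega$ be a box with corner $e$. For each $\gamma$ with $\gamma\Nn\subset\Omega$, take $K_\gamma$ copies of $\gamma\tau\gamma^{-1}$, based at $\gamma x$. Let $\rho$ be their product in the order given by Proposition \ref{prop:basic}(c). There are at most $|\Omega|/m$ such $\gamma$, so
\begin{equation}\label{eq:rho}
\E|\rho|_e\le C|\Omega|+T|\Omega|\,|\tau|_x/\|k\|_1.
\end{equation}

Call $z\in\Omega$ \emph{interior} if $\Omega$ contains $\mathcal B(z)$ and every $\gamma\Nn$ that meets $\mathcal B(z)$. Let $\Omega'$ be the set of good interior points. For all large enough $\Omega$, we have $\E|\Omega\setminus\Omega'|\le C_\pi\delta|\Omega|$. Follow a point $z\in\Omega'$ through the factors of $\rho$. By induction it is always at some $\pi^jz$ with $0\le j\le N(z)\le2T$, hence in $\mathcal B(z)$, and by (2) the factor $\gamma\tau\gamma^{-1}$ applies $\pi$ to it exactly $k(\gamma^{-1}z)$ times. Thus $\rho z=\pi^{N(z)}z$, whatever the order of the factors, and
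$$ |[\rho z]-[\pi_\Omega^Tz]|\le C_\pi\delta T\qquad(z\in\Omega'). $$

For any $z\in\Omega$, let $N'(z)$ be the sum of the exponents $k_Q$ applied to it along the way. Each factor adds $\|k\|_1$ to $\sum_zN'(z)$, so this sum has mean at most $T|\Omega|$. On $\Omega'$ we have $N'=N\ge(1-\delta)T$. Hence $\E\sum_{z\in\Omega\setminus\Omega'}N'(z)\le C_\pi\delta T|\Omega|$. Since $|[\rho z]-[\pi_\Omega^Tz]|\le C_\pi(N'(z)+T)$ for every $z\in\Omega$, we get
$$ \E\sum_z|[\rho z]-[\pi_\Omega^Tz]|\le C_\pi\delta T|\Omega|. $$
Together with \eqref{eq:rho} and Proposition \ref{prop:basic}(b), this gives, for all large $\Omega$,
$$ |\pi_\Omega^T|_e\le T|\Omega|\big(|\tau|_x/\|k\|_1+C_\pi\delta\big). $$
Finally, $|\pi_\Omega^j|_e\le(j/T)|\pi_\Omega^T|_e+C_\pi T|\Omega|$ for all $j\ge0$. Letting $j$ and the side of $\Omega$ tend to infinity yields $\kappa(\pi)\le|\tau|_x/\|k\|_1+C_\pi\delta$.
\end{proof}

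\section{The Mixer Chain on an Infinite Group}

Define
$$ \ell_t(z)=\sum_{j<t}\one\{S_j=z\},\qquad H_t=\sum_z\sqrt{\ell_t(z)},\qquad \Hh=\int_\R\sqrt{\mathcal L(x)}\,dx, $$
where $\mathcal L$ is the occupation density of a standard Brownian motion run for unit time.

\begin{thm}\label{thm:main}
For every mixer chain on an infinite finitely generated group $G$, and every word metric $D$, there is $\kappa\in(0,\infty)$ such that
$$ D_t/H_t\to\kappa\ \text{ almost surely},\qquad \E|D_t-\kappa H_t|=o(\E[H_t]). $$
Moreover, the following holds for some $c_*\in(0,\infty)$.
\begin{itemize}
\item[(i)] If $G$ is virtually $\Z$, then $t^{-3/4}D_t\to c_*\Hh$ in distribution, and $t^{-3/4}\E[D_t]\to c_*\E[\Hh]$.
\item[(ii)] If $G$ is virtually $\Z^2$, then $D_t\sqrt{\log t}/t\to c_*$ almost surely and in $L^1$.
\item[(iii)] Otherwise, $D_t/t\to c_*$ almost surely and in $L^1$.
\end{itemize}
\end{thm}

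\begin{thm}\label{thm:Z}
For the standard mixer chain on $\Z$, we have $\kappa=\frac{1+\sqrt2}{2\sqrt\pi}$ and $c_*=2^{-1/4}\kappa$. In particular,
$$ \E[D_t]=\Big(\frac{(2+\sqrt2)\,\Gamma(1/4)}{6\pi}+o(1)\Big)\,t^{3/4}. $$
\end{thm}

Both theorems are proved in Section \ref{sec:proof}. Case (iii) follows from known results, and is included for completeness.

In the rest of this section $G$ is recurrent and $t$ is large. We allow the chain to start at any $(g,\id)$, and all estimates are uniform in $g$. Let
$$ g_t(x,y)=\sum_{j<t}\Pb_x[S_j=y],\qquad s=s_t=\sqrt{g_t(e,e)}. $$
The return probability at time $j$ is at most $Cj^{-r/2}$, and at least $cj^{-r/2}$ for even $j$ (see \cite{Woess}). So $s^2$ has order $\sqrt t$ if $r=1$, and order $\log t$ if $r=2$.

Fix an even $n$, and form the cells and patches for this $s$. Let $\Nn$ be the union of the patches within distance $1$ of $\{S_0,\dots,S_t\}$. It is connected, and contains $\supp(\sigma_j)$ for all $j\le t$. Let $\bar\ell(z)$ be the average of $\ell_t$ over the patch of $z$.

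\subsection{Martingales}

We recall some facts about an irreducible recurrent chain with symmetric transition matrix $P$, whose positive entries are bounded below (see \cite[Chapters 2 and 9]{LP}). The Green function $g^o$ of the chain killed at a state $o$ is symmetric, and $g^o(x,y)\le g^o(y,y)$. The latter is an effective resistance, so it is at most a constant times the graph distance from $o$ to $y$. The function $g^o(\cdot,y)$ has finite Dirichlet energy and satisfies $(I-P)g^o(\cdot,y)=\one_y-\one_o$. Hence, if $f$ is finitely supported and sums to zero,
\begin{equation}\label{eq:poisson}
\chi_f=\sum_yg^o(\cdot,y)f(y)\quad\text{is bounded, has finite energy, and }(I-P)\chi_f=f.
\end{equation}

Below, $(u,\rho)$ denotes a step of law $\mu$.

\begin{lem}\label{lem:green}
There is $a:G\to\R$ such that $|a(x)-a(y)|\le Cd(x,y)$ and $\E[a(u^{-1}x)]-a(x)=\one\{x=e\}$. Furthermore,
\begin{equation}\label{eq:size}
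\E|\Nn|\le3t/s^2,\qquad\text{and}\qquad \E|\Nn|\le(1+o(1))\,t/s^2\ \text{ if } r=2.
\end{equation}
\end{lem}

\begin{proof}
Splitting the path at the first visit to $x'$ gives
$$ g_t(x,y)-g_t(x',y)\le g^{x'}(x,y)\le g^{x'}(x,x)\le Cd(x,x'). $$
So $g_t$ is Lipschitz in each variable, uniformly in $t$. The function $a_t(x)=g_t(e,e)-g_t(e,x)$ satisfies $\E[a_t(u^{-1}x)]-a_t(x)=\one\{x=e\}-\Pb_e[S_t=x]$. Take for $a$ a subsequential pointwise limit.

If $z\in\Nn$, the mixer comes within distance $CL$ of $z$ by time $t$. From the first such time, the expected number of visits to $z$ in the next $t'$ steps is at least $s_{t'}^2-CL$. Summing over $z$,
$$ (s_{t'}^2-CL)\,\E|\Nn|\le t+t'. $$
Now $L=o(s^2)$. Take $t'=t$ for the first bound. For the second take $t'=\lceil t/\log t\rceil$, for which $s_{t'}^2\ge s^2-C\log\log t$.
\end{proof}

Next we apply the standard corrector method (compare \cite{KV86}) to a single tile. The group $G\ltimes\Sigma$ acts transitively on pairs (position of the mixer, position of a tile) by
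$$ (x,y)\cdot(u,\rho)=(xu,\,x\rho(x^{-1}y)). $$
This action descends to the quotient $\Xx$ of $G\times G$ by diagonal left multiplication by $\Lambda$. Let $Z_j(z)\in\Xx$ be the class of $(S_j,\sigma_jz)$, and let $o$ be the class of $(e,e)$. Let $\Xx_R$ be the set of classes with $d(x,y)\le R$. For $R\ge1$ it has at most $CR^r$ elements, each within $CR$ steps of $o$.

For each $z$, the process $Z_j(z)$ is an irreducible chain with a symmetric transition matrix $P$. It is recurrent: outside $\Xx_1$ the tile does not move, and the mixer eventually comes back to it. We will often use the fact that
\begin{equation}\label{eq:inj}
\text{at each time $j$, the map $z\mapsto Z_j(z)$ is injective.}
\end{equation}

Let $\phi(\zeta)\in\R^r$ be the mean increment of $[\sigma_jz]$ when $Z_j(z)=\zeta$. The function $\phi$ is supported in $\Xx_1$. It sums to zero, since a transition and its reverse have equal probabilities and opposite increments. With $\chi=\chi_\phi$ from \eqref{eq:poisson}, the process
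$$ M_j(z)=\xi_{\sigma_j}(z)+\chi(Z_j(z))-\chi(Z_0(z)) $$
is a martingale for the filtration $(\Ff_j)$ of the mixer chain, and $|M_j(z)-\xi_{\sigma_j}(z)|\le C$. Let $q(\zeta)$ be the covariance matrix of its increment from the state $\zeta$, and put
$$ h=\sqrt{\mathrm{tr}\,q},\qquad A_j(z)=\sum_{i<j}q(Z_i(z)),\qquad \Xi=\frac1p\sum_{\zeta\in\Xx}q(\zeta). $$
Since $\chi$ has finite energy, $\sum h^2<\infty$. Since $\mu$ has finite support, $|M_{j+1}-M_j|\le Ch(Z_j)$. Also $\Xi\ne0$, as otherwise tiles could move only a bounded distance. Our error terms are expressed through
$$ R=s^{1/8},\qquad \eta=s^{-1/4}+\sum_{\zeta\notin\Xx_R}h(\zeta)^2. $$

\begin{lem}\label{lem:eta}
We have $\eta\to0$ as $t\to\infty$. If $r=1$, then $\eta\le Cs^{-1/8}$.
\end{lem}

\begin{proof}
The first claim is clear. Let $r=1$ and let $\mathcal E$ be the Dirichlet form of $P$. Let $\varphi$ be the piecewise linear function of $d(x,y)$ that equals $0$ on $[0,R/4]\cup[2R',\infty)$ and $1$ on $[R/2,R']$, where $R'>R$. Linear growth gives $\mathcal E(\varphi,\varphi)\le C/R$. Expanding the squares,
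$$ \mathcal E(\varphi\chi,\varphi\chi)=\mathcal E(\chi,\varphi^2\chi)+\tfrac12\sum_{\zeta,\zeta'}P(\zeta,\zeta')\chi(\zeta)\chi(\zeta')(\varphi(\zeta)-\varphi(\zeta'))^2. $$
The first term on the right is $\sum\varphi^2\chi\phi=0$, and the second is at most $C/R$. Letting $R'\to\infty$ gives $\sum_{\zeta\notin\Xx_R}h^2\le C/R$.
\end{proof}

\begin{lem}\label{lem:drift}
Let $(F_j)$ be a real adapted process with $F_0=0$ and $|F_j|\le K$. Put $f_j=\E[F_{j+1}-F_j\mid\Ff_j]$. Then
$$ \E\Big(\sum_{j<t}f_j\Big)^2\le4K^2\,\Pb[F_t\ne0]+4K\,\E\sum_{j<t}|f_j|. $$
\end{lem}

\begin{proof}
The martingale $F_t-\sum_{j<t}f_j$ has second moment at most
$\E\sum_{j<t}(F_{j+1}-F_j)^2=\E[F_t^2]-2\,\E\sum_{j<t}F_jf_j$.
Now use $(x-y)^2\le2x^2+2y^2$.
\end{proof}

\subsection{Distribution of the Displacements}

For a random function $Y$ on $G$, write
$$ \av{Y}=\frac{s^2}{t}\,\E\sum_{z\in\Nn}Y(z). $$
By \eqref{eq:size}, this is integration against a measure of mass at most $3$ on pairs (trajectory, site). We have $\sum_z\bar\ell(z)=t$, and $\sum_z\mathrm{tr}\,A_t(z)\le Ct$ by \eqref{eq:inj}. With Doob's inequality, these give
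\begin{equation}\label{eq:moments}
\av{\bar\ell}\le s^2,\qquad \av{\max_{j\le t}d(z,\sigma_jz)^2}\le Cs^2.
\end{equation}

\begin{lem}\label{lem:variance}
$\av{|\ell_t-\bar\ell|/s^2}\le Cs^{-1/4}$ and $\av{\min(1,|A_t-\bar\ell\,\Xi|/s^2)}\le C\eta$.
\end{lem}

\begin{proof}
By Cauchy--Schwarz,
\begin{equation}\label{eq:crit}
\sum_z\E[Y(z)^2]\le CLt\quad\text{implies}\quad\av{|Y|/s^2}\le Cs^{-1/4}.
\end{equation}
We verify this hypothesis three times, using Lemma \ref{lem:drift}. Note that $L^2\E|\Nn|\le CLt$.

First, let $z,z'$ lie in the same patch, and let $T$ be the mixer's hitting time of $\{z,z'\}$. Put $\Phi_j=a(S_j^{-1}z)-a(S_j^{-1}z')$ and $F_j=\Phi_j-\Phi_{j\wedge T}$. Then $|F_j|\le CL$ and $f_j=\one\{S_j=z\}-\one\{S_j=z'\}$. So
$$ \E(\ell_t(z)-\ell_t(z'))^2\le CL^2\,\Pb[z\in\Nn]+CL\,\E[\ell_t(z)+\ell_t(z')]. $$
Averaging over $z'$ and summing over $z$ shows that \eqref{eq:crit} applies to $\ell_t-\bar\ell$. This is the first claim.

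Second, let $b(x)=\E[a(u^{-1}\rho(x))]-a(x)$. Then
$$ b(x)-\one\{x=e\}=\E[a(u^{-1}\rho(x))-a(u^{-1}x)]. $$
The right side is finitely supported, and sums to zero because $\rho$ is a permutation. View $b$ as a function on $\Xx$ through $(x,y)\mapsto x^{-1}y$, so that its sum is $p$. Let $F_j$ be the process $a(S_j^{-1}\sigma_jz)-a(S_j^{-1}z)$, stopped at the first time $T$ with $d(z,\sigma_Tz)\ge L$. Then $|F_j|\le CL$, and $F_t=0$ unless $z\in\Nn$. Also
$$ f_j=\big(b(Z_j(z))-\one\{S_j=z\}\big)\one\{j<T\}, $$
so $\sum_z\sum_{j<t}|f_j|\le Ct$ by \eqref{eq:inj}. Thus \eqref{eq:crit} applies to $\sum_{j<t}f_j$. By \eqref{eq:moments}, the set $\{T\le t\}$ has measure at most $Cs^2/L^2\le C/s$. Hence
\begin{equation}\label{eq:visits}
\av{\min\Big(1,\ \Big|\sum_{j<t}b(Z_j)-\ell_t\Big|\Big/s^2\Big)}\le Cs^{-1/4}.
\end{equation}

Third, let $f$ be an entry of the matrix $q-b\,\Xi$. It sums to zero over $\Xx$. Write $f=f'+f''$, where $f'$ is supported in $\Xx_R$ and sums to zero, and $\|f''\|_1\le C\eta$. By \eqref{eq:inj}, $\langle|\sum_{j<t}f''(Z_j)|/s^2\rangle\le C\eta$. Let $T$ be the hitting time of $\Xx_R$ by $Z_j(z)$, and put $F_j=\chi_{f'}(Z_{j\wedge T})-\chi_{f'}(Z_j)$. Then $|F_j|\le CR$ and $f_j=f'(Z_j)$. By \eqref{eq:inj}, $\sum_z\Pb[T<t]\le t|\Xx_R|\le CR^2t$. Since $R^4\le L$, \eqref{eq:crit} applies to $\sum_{j<t}f'(Z_j)$. Therefore
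$$ \av{\Big|A_t-\Xi\sum_{j<t}b(Z_j)\Big|\Big/s^2}\le C\eta. $$
Combine this with \eqref{eq:visits} and the first claim.
\end{proof}

Write $\xi=\xi_{\sigma_t}$. Let $\nu_z$ be the empirical distribution of $\xi/s$ over the cell of $z$, and put
$$ w(z)=\Ww\big(\nu_z,\ \Gg(\bar\ell(z)\,\Xi/s^2)\big). $$

\begin{lem}\label{lem:gauss}
$\av{w}\le C\eta^{1/54}$.
\end{lem}

\begin{proof}
Let $\mathrm{Av}$ denote averaging over the cell of $z$. It preserves $\av{\cdot}$, because $\Nn$ is a union of cells. For $\theta\in\R^r$, put $\beta_j=\theta^{\top}A_j\theta/(2s^2)$ and $\bar\beta=\bar\ell\,\theta^{\top}\Xi\theta/(2s^2)$. We claim that
\begin{equation}\label{eq:char}
\av{\big|\Av e^{i\theta\cdot\xi/s}-e^{-\bar\beta}\big|}\le C(1+|\theta|^3)\,\eta^{1/6}.
\end{equation}
We may assume that $|\theta|\le s$. For a fixed $y>0$, let $T=T(z)$ be the first time with $\beta_T(z)>y$, and put
$$ \psi^y_j(z)=\exp\big(i\theta\cdot M_{j\wedge T}(z)/s+\beta_{j\wedge T}(z)-y\big). $$
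Then $|\psi_j^y|\le C$, and Taylor's formula gives
$$ |\psi^y_{j+1}-\psi^y_j|\le C|\theta|h(Z_j)/s,\qquad \big|\E[\psi^y_{j+1}-\psi^y_j\mid\Ff_j]\big|\le C|\theta|^3h(Z_j)^2/s^3. $$
Write $\psi^y_t-e^{-y}=\psi'+\psi''$, the martingale part plus the accumulated drift. By \eqref{eq:inj}, $\av{|\psi''|}\le C|\theta|^3/s$. Also, summing over the cells $B$ and separating the states in $\Xx_R$,
$$ \sum_B\frac1{|B|}\Big(\sum_{z\in B}h(Z_j(z))\Big)^2\le\frac{2}{pl^r}\Big(\sum_{\Xx_R}h\Big)^2+2\sum_{\Xx\setminus\Xx_R}h^2\le C(R/l)^r+2\eta\le C\eta. $$
Orthogonality of martingale increments now gives $\sum_z\E|\Av\psi'(z)|^2\le C|\theta|^2\eta\,t/s^2$. Hence
\begin{equation}\label{eq:fixedy}
\av{|\Av\psi^y_t-e^{-y}|}\le C(1+|\theta|^3)\sqrt\eta.
\end{equation}

Put $\delta=\eta^{1/6}$, and let $y(z)$ be the multiple of $\delta$ in $(\bar\beta+\delta,\bar\beta+2\delta]$. It is constant on cells. By \eqref{eq:moments}, the set $\{\bar\beta>1/\delta\}$ has measure at most $C|\theta|^2\delta$. Off this set, $y(z)$ takes one of at most $C\delta^{-2}$ values. Summing \eqref{eq:fixedy} over them gives
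$$ \av{|\Av\psi^{y(z)}_t-e^{-\bar\beta}|}\le C(1+|\theta|^3)\,\delta. $$
By Lemma \ref{lem:variance}, we have $|\beta_t-\bar\beta|\le\delta$ outside a set of measure $C(1+|\theta|^2)\eta/\delta$. Where this holds, $T>t$ and $|\psi_t^{y(z)}-e^{i\theta\cdot\xi/s}|\le3\delta+C|\theta|/s$. This proves \eqref{eq:char}.

For probability measures $\nu,\nu'$ on $\R^r$ and $0<\eps\le1$, we have the smoothing inequality
$$ \Ww(\nu,\nu')\le C\eps+\eps\int|x|^2\,d(\nu+\nu')+C\eps^{-r-1}\int|\hat\nu(\theta)-\hat\nu'(\theta)|\,e^{-\eps^2|\theta|^2/2}\,d\theta. $$
To see this, take a $1$-Lipschitz test function vanishing at $0$. Multiply it by an $\eps$-Lipschitz cutoff equal to $1$ for $|x|\le1/\eps$ and to $0$ for $|x|\ge2/\eps$, which accounts for the second term. The product is $3$-Lipschitz and has $L^1$ norm at most $C\eps^{-r-1}$. Convolve it with $\Gg(\eps^2I)$, which accounts for the first term, and apply Fourier inversion.

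By \eqref{eq:moments} and \eqref{eq:char}, we obtain $\av{w}\le C\eps+C\eps^{-2r-4}\eta^{1/6}$. Take $\eps=\eta^{1/54}$.
\end{proof}

\begin{cor}\label{cor:approx}
For every $0<\eps<1$ there are a conveyor $\pi$ and $\lambda>0$ such that the law of $V/\lambda$ is within $\Ww$-distance $\eps$ of $\Gg(\Xi)$. Fix such a choice. For all large $t$ there are a random profile $k$ with $\lambda k\le\sqrt{\bar\ell}$, a random cell-preserving $\alpha$ supported in $\Nn$, and a random variable $\Rr_t$, such that
$$ \Err(\sigma_t,k,\alpha)\le\eps H_t+\Rr_t,\qquad \big|\lambda\|k\|_1-H_t\big|\le\Rr_t,\qquad l|\Nn|\le\Rr_t, $$
and $\E[\Rr_t]\le C_\eps\,\eta^{1/54}\,t/s$.
\end{cor}

\begin{proof}
For large even $n$, the symmetric law $\Gg(\Xi)$ is within $\eps$ of the empirical law of $pn^r$ rational vectors that come in opposite pairs. Choose $\lambda$ so that their multiples by $\lambda$ lie in $n\Z^r$. Assign these multiples to the points of a box of side $n$, let $J$ exchange the members of each pair, and extend periodically.

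Let $k=\lfloor\sqrt{\bar\ell}/\lambda\rfloor$ where this number lies in $[s^{19/20},s^{21/20}]$, and $k=0$ elsewhere. Then
$$ 0\le\sqrt{\bar\ell}-\lambda k\le C_\eps\big(s^{19/20}+\bar\ell\,s^{-21/20}\big). $$
The Wasserstein distance between two empirical laws with equally many atoms is attained by a matching. In each cell of $\Nn$, let $\alpha$ be an optimal matching between the values of $\xi$ and those of $kv$. By the triangle inequality for $\Ww$,
$$ \Err(\sigma_t,k,\alpha)\le\sum_{z\in\Nn}\Big(s\,w+\eps\sqrt{\bar\ell}+C\big(\sqrt{\bar\ell}-\lambda k\big)\Big). $$
So we can take
$$ \Rr_t=C\sum_{z\in\Nn}\Big(s\,w+\big|\sqrt{\bar\ell}-\sqrt{\ell_t}\big|+\big(\sqrt{\bar\ell}-\lambda k\big)+l\Big). $$
By Lemma \ref{lem:gauss}, Lemma \ref{lem:variance}, \eqref{eq:moments} and \eqref{eq:size} respectively, its mean is at most
$C_\eps(\eta^{1/54}+s^{-1/8}+s^{-1/20}+s^{-1/2})\,t/s$.
The first term dominates, since $\eta\ge s^{-1/4}$.
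\end{proof}

\subsection{The Asymptotics of $H_t$}

We need two known results. Consider a random walk on $\Z^r$ whose steps have mean zero and finite variance, and generate $\Z^r$. Let $\tilde\ell_N$ be its local time after $N$ steps.
\begin{itemize}
\item If $r=1$ and the variance is $\varsigma^2$, then $N^{-3/4}\sum_x\tilde\ell_N(x)^{1/2}\to\sqrt\varsigma\,\Hh$ in distribution (Kesten and Spitzer \cite[Lemma 6]{KS}).
\item If $r=2$ and $\beta\ge0$, then $N^{-1}(\log N)^{1-\beta}\sum_x\tilde\ell_N(x)^\beta$, summed over the visited sites, converges almost surely to a positive constant (\v Cern\'y \cite[Theorem 1]{Cerny}).
\end{itemize}
The second result is used for a similar purpose in \cite{EZ}. Let $H^0_t$ be the number of sites $z$ with $\ell_t(z)>0$.

\begin{lem}\label{lem:H}
There is $c_H>0$ such that the following holds. If $r=1$, then $t^{-3/4}H_t\to c_H\Hh$ in distribution, and the means converge. If $r=2$, then $H_t\sqrt{\log t}/t\to c_H$ almost surely and in $L^1$, and almost surely $H_t^0\ge(1-o(1))\,t/s^2$. In both cases $\E[H_t]$ has order $t/s$.
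\end{lem}

\begin{proof}
The coset $\Lambda S_j$ is a finite irreducible symmetric Markov chain. So almost surely the mixer spends a fraction $1/p+o(1)$ of its time in each coset. Observed at its visits to one coset, $[S_j]$ is an irreducible random walk on $\Z^r$. Its steps have exponential tails, and are symmetric by reversal of paths. Thus the results above apply to it.

For $r=2$, summing over the cosets shows that $H_t\sqrt{\log t}/t$ and $H_t^0\log t/t$ converge almost surely to positive constants. For $r=1$, a fraction $1/p$ of each patch lies in $\Lambda$, so Lemma \ref{lem:variance} gives
$$ \E\Big|H_t-p\sum_{z\in\Lambda}\sqrt{\ell_t(z)}\Big|\le(1+p)\,\E\sum_z\big|\sqrt{\ell_t}-\sqrt{\bar\ell}\big|=o(t/s). $$
The sum over $\Lambda$ is increasing in the number of visits to $\Lambda$. With probability tending to one, that number lies between $(1-\eps)t/p$ and $(1+\eps)t/p$. The convergence in distribution follows.

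By Cauchy--Schwarz, $\E[H_t^2]\le t\,\E|\Nn|\le3t^2/s^2$, so $sH_t/t$ is uniformly integrable. This gives the claims about means and $L^1$ convergence. Finally, ordering pairs of sites by their hitting times, the strong Markov property gives $\E[(H_t^0)^2]\le2(\E H_t^0)^2\le Ct^2/s^4$. So for $r=2$ we have $H_t^0/\E[H^0_t]\to1$ almost surely. The last claim follows from $t=\sum_z\E[\ell_t(z)]\le s^2\,\E[H_t^0]$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:Z}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $G$ is not recurrent. Silva \cite{Silva} proved that a non-degenerate walk on $G\ltimes\Sigma$ with finite first moment and transient projection to $G$ has non-trivial Poisson boundary. For a finitely supported walk this implies positive entropy \cite{KV83}, and hence positive speed. Both $D_t$ and $H_t$ are subadditive, and $\E[H_t]\ge\E[H_t^0]\ge ct$ by transience. By Kingman's theorem, $D_t/t$ and $H_t/t$ converge to positive constants, almost surely and in $L^1$. This settles the transient case.

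Now let $G$ be recurrent. Fix $\eps$, take $\pi$ and $\lambda$ from Corollary \ref{cor:approx}, and put $\kappa_\eps=\kappa(\pi)/\lambda$. Proposition \ref{prop:patch} gives, for all large $t$,
\begin{equation}\label{eq:key}
|D_t-\kappa_\eps H_t|\le C\eps H_t+C_\eps\Rr_t,
\end{equation}
where $C$ does not depend on $\eps$. By Lemmas \ref{lem:eta} and \ref{lem:H}, $\E[\Rr_t]=o(\E[H_t])$. Taking expectations for two values $\eps,\eps'$ shows that $|\kappa_\eps-\kappa_{\eps'}|\le C(\eps+\eps')$. So
$$ \kappa=\lim_{\eps\to0}\kappa_\eps $$
exists and is finite, and $\E|D_t-\kappa H_t|=o(\E[H_t])$. By \eqref{eq:kappapos} and $\Xi\ne0$, we have $\kappa>0$. In view of Lemma \ref{lem:H}, it remains to show that $D_t/H_t\to\kappa$ almost surely. Then (i) and (ii) hold with $c_*=\kappa c_H$.

\medskip\noindent\emph{The case $r=1$.}
By Lemma \ref{lem:eta}, there is $0<\vartheta<1$ with $\E[\Rr_t]\le C_\eps t^{3/4-3\vartheta}$. Put $t_i=\lceil i^{1/\vartheta}\rceil$. By Borel--Cantelli, almost surely $\Rr_{t_i}\le t_i^{3/4-\vartheta}$ for all large $i$.

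Markov's inequality and the strong Markov property give $\Pb[\ell_t(z)>Cj\sqrt t]\le2^{-j}$. Only $Ct$ sites can be reached by time $t$. So almost surely, for large $t$,
$$ H_t\ge t\big/\sqrt{\max_z\ell_t(z)}\ge c\,t^{3/4}/\sqrt{\log t}. $$
Hence \eqref{eq:key}, with $\eps\to0$, gives $D_{t_i}/H_{t_i}\to\kappa$ almost surely.

To interpolate, note that $\E[D_j]\le Ct^{3/4}$ for $j\le t$. Stopping at the first time that $D_j>2y$ gives Ottaviani's inequality
$$ \Pb\big[\max_{j\le t}D_j>2y\big]\cdot\min_{j\le t}\Pb[D_j\le y]\le\Pb[D_t>y]. $$
So $H_t+\max_{j\le t}D_j$ exceeds $Ct^{3/4}$ with probability at most $1/2$. This quantity is increasing and subadditive along the path, with bounded increments. By the strong Markov property, it exceeds $Cjt^{3/4}$ with probability at most $2^{-j}$. Now $t_{i+1}-t_i\le Ct_i^{1-\vartheta}$. So almost surely, for large $i$, both $D_t$ and $H_t$ oscillate by at most $Ct_i^{3(1-\vartheta)/4}\log t_i=o(H_{t_i})$ on $[t_i,t_{i+1}]$. Thus $D_t/H_t\to\kappa$.

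\medskip\noindent\emph{The case $r=2$.}
Put $N=\lceil(\log t)^8\rceil$ and $t'=\lfloor t/N\rfloor$, so that $|D_t-D_{Nt'}|\le CN$. We use the cells and patches for $s=s_{t'}$, and note that $s_{t'}\sim s_t$. Split $[0,Nt']$ into $N$ blocks of length $t'$. Given the past, the permutation $\sigma^{(i)}=\sigma_{it'}\sigma_{(i-1)t'}^{-1}$ is produced by a mixer chain started at $(S_{(i-1)t'},\id)$. Corollary \ref{cor:approx} provides $\Nn_i$, $k_i$, $\alpha_i$ and $\Err_i=\Err(\sigma^{(i)},k_i,\alpha_i)$ for this block.

We have $\|k_i\|_1\le\|k_i\|_2^2\le t'/\lambda^2$. So each of $\|k_i\|_1$, $\Err_i$ and $|\Nn_i|$ is at most $C_\eps L^2t'\le C_\eps(\log t)^{3/2}t'$. By Azuma's inequality, each of their three sums over $i$ is within $t(\log t)^{-3/2}$ of the sum of its conditional means, except with probability $2e^{-c_\eps(\log t)^2}$. This is summable in $t$. By Corollary \ref{cor:approx}, Lemma \ref{lem:H} and \eqref{eq:size}, almost surely
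$$ \lambda\sum_i\|k_i\|_1=(1+o(1))H_t,\qquad\sum_i\Err_i\le(\eps+o(1))H_t,\qquad\sum_i|\Nn_i|\le(1+o(1))\frac t{s^2}. $$

Let $O_i=\Nn_i\cap\bigcup_{j<i}\Nn_j$. The set $\bigcup_i\Nn_i$ has at least $H^0_{Nt'}\ge(1-o(1))t/s^2$ points, so $\sum_i|O_i|=o(t/s^2)$. By Cauchy--Schwarz,
$$ \sum_i\sum_{z\in O_i}k_i(z)\le\Big(\frac t{\lambda^2}\sum_i|O_i|\Big)^{1/2}=o(t/s). $$
Define $k=k_i$ and $\alpha=\alpha_i$ on $\Nn_i\setminus O_i$, which is a union of patches. A tile $z\in\Nn_i\setminus O_i$ is still at $z$ when block $i$ begins. A later block $j$ can move it only if it lies in $O_j$ when that block begins. Consequently
$$ \Err(\sigma_{Nt'},k,\alpha)\le\sum_i\Err_i+C_\eps\sum_i\sum_{z\in O_i}k_i(z)\le(\eps+o(1))H_t, $$
and $\lambda\|k\|_1=(1+o(1))H_t$. Proposition \ref{prop:patch}, applied to the connected set $\bigcup_i\Nn_i$, gives $\limsup|D_t/H_t-\kappa_\eps|\le C\eps$ almost surely. Let $\eps\to0$.
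\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Z}]
Take $\Lambda=\Z$, and identify $\Xx$ with $\Z$ through $\zeta=y-x$. Then $\phi(\pm1)=\mp\frac14$, and $\phi=0$ elsewhere. The bounded solution of $(I-P)\chi=\phi$ vanishing at $0$ is $\chi(\zeta)=-\frac12\,\mathrm{sgn}(\zeta)$. So $M$ jumps by $\pm\frac12$ with probability $1$ from $\zeta=0$ and with probability $\frac12$ from $\zeta=\pm1$, and otherwise does not move. Thus
$$ \Xi=\tfrac14+\tfrac18+\tfrac18=\tfrac12. $$

Let $\pi$ be a conveyor, let $Q$ be a single patch, and let $k=\lceil s\rceil$, so that $k=o(L)$. By Proposition \ref{prop:patch} and \eqref{eq:bulk}, $|\pi_Q^k|_x/(kL)\to\kappa(\pi)$ as $s\to\infty$, for $x\in Q$. Given $z$ and a residue $j$ modulo $n$, the number of $z'>z$ with $z'\equiv j$ and $\pi^kz'<\pi^kz$ is $k\max(v(z)-v(j),0)/n+O(1)$. The points within $C_\pi k$ of the ends of $Q$ contribute at most $C_\pi k^2$ to $\inv$ and to $X$. Hence, with $V'$ an independent copy of $V$,
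$$ \inv(\pi_Q^k)=kL\big(\tfrac12\E|V-V'|+o(1)\big),\qquad X(\pi_Q^k)=kL\big(\E|V|+o(1)\big). $$
Proposition \ref{prop:Z} gives $\kappa(\pi)=\frac12\E|V-V'|+\frac12\E|V|$. Letting the law of $V/\lambda$ tend to $\Gg(1/2)$,
$$ \kappa=\frac12\sqrt{\frac2\pi}+\frac1{2\sqrt\pi}=\frac{1+\sqrt2}{2\sqrt\pi}. $$

The steps of $S_t$ have variance $1/2$, so $c_H=2^{-1/4}$ and $c_*=2^{-1/4}\kappa$. Let $Y$ be a standard normal variable. L\'evy's identity and the strong Markov property give $\Pb[\mathcal L(x)>y]=\Pb[|Y|>|x|+y]$ for $y\ge0$. Therefore
$$ \E[\Hh]=\E\int_{-|Y|}^{|Y|}\sqrt{|Y|-|x|}\,dx=\frac43\,\E|Y|^{3/2}=\frac{2^{3/4}\,\Gamma(1/4)}{3\sqrt\pi}, $$
and $c_*\E[\Hh]=(2+\sqrt2)\,\Gamma(1/4)/(6\pi)$.
\end{proof}

\end{document}
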